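\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\def\sH{{\mathcal H}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}

\begin{document}
\title{A short proof of virtual ergodicity on the space of horofunctions of a word hyperbolic group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\eta$ be a probability measure on the normalized horofunctions of a word hyperbolic group $G$, invariant under the horospherical relation, and let $G \curvearrowright (X,\mu)$ be an ergodic p.m.p.\ action. L.~Bowen proved that the number of ergodic components of $\eta\times\mu$ is bounded independently of $\eta$ and of the action. We give a short proof by counting. Beyond the definition of hyperbolicity and basic measure theory, it uses only the growth rate of balls in $G$.
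\end{abstract}

\section{Introduction}

Fix a nonelementary word hyperbolic group $G$ and a finite symmetric generating set $A$. Write $\Gamma$ for the Cayley graph, $d$ for its path metric and $|g|=d(e,g)$. The ball of radius $n$ about $g$ in $G$ is $B(g,n)$, and $B_n=B(e,n)$.

Following [CP01], a {\bf horofunction} is a function $h:\Gamma\to\R$ with two properties.
\begin{itemize}
\item It is {\bf quasiconvex}: for some $\epsilon\ge 0$, every constant speed geodesic $\gamma:[0,1]\to\Gamma$ satisfies $h(\gamma(t))\le (1-t)h(\gamma(0))+th(\gamma(1))+\epsilon$ for all $t$.
\item It is {\bf distance-like}: $h(y)=t+d(y,h^{-1}(t))$ whenever $t\le h(y)$.
\end{itemize}
Let $\sH$ be the set of horofunctions that are integer valued on $G$, viewed as a subspace of $\Z^G$. The group acts on it by $(gh)(f)=h(g^{-1}f)$. For $n\in \Z$, the {\bf $n$-th level} is the compact set
$$\sH_n=\{h\in\sH ~|~ h(e)=-n\}.$$

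Suppose $G$ acts on a standard Borel probability space $(X,\mu)$ preserving the measure. Call two points of $\sH_0$, or of $\sH_0\times X$, equivalent if they lie in the same $G$-orbit. In both cases the relation is denoted by $R$. A measure is {\bf $R$-invariant} if it is preserved by every Borel bijection between Borel sets whose graph lies in $R$. It is {\bf ergodic} if every {\bf saturated} Borel set (that is, every Borel union of classes) is null or conull. The sets of $R$-invariant Borel probability measures are $M_R(\sH_0)$ and $M_R(\sH_0\times X)$. Our purpose is to give a new proof of the main result of [Bo07].

\begin{thm}[Bowen]\label{thm:main}
There is a constant $Q=Q(G,A)$ with the following property. For every $\eta\in M_R(\sH_0)$ and every ergodic action $G\curvearrowright (X,\mu)$, there are $q\le Q$ ergodic measures $\omega_1,\dots,\omega_q\in M_R(\sH_0\times X)$ and numbers $t_i>0$ such that
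$$\eta\times\mu=t_1\omega_1+\dots+t_q\omega_q.$$
\end{thm}

The finiteness theorem of [Bo07], which is an ingredient of the original proof, now comes out as a special case.

\begin{cor}\label{cor:finite}
$M_R(\sH_0)$ contains at most $Q$ ergodic measures.
\end{cor}

Here is the idea. We extend $\eta$ to a $G$-invariant measure on $\sH$. Given an invariant set $E\subset\sH\times X$ of positive measure, we thicken it by allowing the horofunction to change by a fixed amount in the sup norm. We show that the thickened set fills almost all of $\sH_N\times X$ when $N$ is large. Only boundedly many horofunctions lie within a fixed distance of a given one, so there is room for only boundedly many disjoint sets $E$.

\subsection{History}

Bowen introduced corollary \ref{cor:finite} and theorem \ref{thm:main} as counterparts of the Bowen--Marcus and Howe--Moore theorems. He used them to prove that spherical averages, corrected by a finite transversal, equidistribute in finite $G$-spaces [Bo07, \S 8]. His proof has two stages. The first shows that shifting the levels acts periodically on invariant measures. For $\eta$ this rests on the symbolic coding of [CP01], the shadow lemma and Perron--Frobenius theory. For the components of $\eta\times\mu$ it takes a further argument with coarse perpendiculars and recurrent blocks. The second stage projects shift-invariant measures to quasiconformal measures on $\partial\Gamma$ and applies Kaimanovich's ergodicity theorem with coefficients [Ka03].

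Later work gives other approaches to the two stages for quasiconformal measures. Bowen [Bo12] obtained periodicity, in the form of a nontrivial stable ratio set, from integral kernels supported on nearby pairs of boundary points. Bowen and Nevo [BN13] combined this with weak mixing of the boundary to prove ergodic theorems. Bader and Furman [BF17] proved ergodicity with coefficients by Lebesgue differentiation.

The proof below needs neither stage. It does not shift measures, code horofunctions or use the boundary. Several of its ingredients do come from earlier work. Spreading $\eta$ over the levels, mass transport, and the closing appeal to finite fibers are in [Bo07]. Lemmas \ref{lem:three} and \ref{lem:finite} are versions of [CP01, propositions 4.4 and 5.5], and counts like lemma \ref{lem:count} are used in [Bo12] and [BN13]. We include their short proofs. The key lemma is a density argument, related to those of [Bo12] and [BF17]. The way we use it is modeled on a classical proof of the Mautner phenomenon for $SL_2(\R)$ [Zi84, \S 2.4]. What is new is the statement about thickened sets (theorem \ref{thm:fill}) and its derivation by comparing two horofunctions at very different levels.

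\section{Organization}

All of the geometry is in \S\ref{sec:geom}. In \S\ref{sec:measures} we extend $\eta$ to $\sH$ and estimate the measure of a level. In \S\ref{sec:main} we state theorem \ref{thm:fill} and deduce theorem \ref{thm:main} and corollary \ref{cor:finite}. In \S\ref{sec:fill} theorem \ref{thm:fill} is reduced to a key lemma about pairs of horofunctions at nearly the same level, which is proven in \S\ref{sec:key}. The analogy with $SL_2(\R)$ is explained in \S\ref{sec:concl}.

\section{Word Hyperbolic Groups}\label{sec:geom}

The constants in this section depend only on $(G,A)$. Choose an integer $\delta\ge1$ such that geodesic triangles in $\Gamma$ are $\delta$-thin and
\begin{equation}\label{eq:four}
d(f,g)+d(p,w)\le\max\{d(g,p)+d(f,w),\ d(p,f)+d(g,w)\}+\delta
\end{equation}
for all $f,g,p,w\in G$. These are two of the equivalent definitions of hyperbolicity [GdlH90, chapter 2]. We quote one theorem about $G$.

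\begin{thm}[Co93, th\'eor\`eme 7.2]\label{thm:growth}
There are $a>1$ and $C_0\ge 1$ such that $C_0^{-1}a^n\le |B_n|\le C_0a^n$ for all $n\ge0$.
\end{thm}

\subsection{Horofunctions}

Let $h\in\sH$. Being distance-like, $h$ is $1$-Lipschitz, and every vertex has a neighbor at which $h$ is smaller by $1$. So from every vertex there starts an {\bf $h$-gradient ray}, meaning an edge path $r(0),r(1),\dots$ with $h(r(t))=h(r(0))-t$. Such a path is geodesic. Put $c=5\delta$.

\begin{lem}\label{lem:three}
For all $h\in\sH$ and $f,g,p\in G$,
\begin{equation}\label{eq:three}
d(f,g)+h(p)\le\max\{d(g,p)+h(f),\ d(p,f)+h(g)\}+c.
\end{equation}
\end{lem}

\begin{proof}
Let $r$ be an $h$-gradient ray from $e$. We claim that if $y\in G$ and $w=r(t)$ with $t>|y|+2\delta$, then
$$h(y)\le d(y,w)+h(w)\le h(y)+4\delta.$$
The first inequality is the Lipschitz property. For the second, take an $h$-gradient ray $r'$ from $y$ and a geodesic quadrilateral with corners $e,r(T),r'(T),y$ and two sides along $r$ and $r'$. For $T>t$, the point $w$ is within $2\delta$ of a vertex $z$ on one of the three sides other than the one along $r$. The side $[e,y]$ is too far from $w$. If $T$ is large then so is the side $[r(T),r'(T)]$, because by quasiconvexity the maximum of $h$ on it tends to $-\infty$. So $z$ lies on $r'$, and $h(y)=d(y,z)+h(z)\ge d(y,w)+h(w)-4\delta$.

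Now take $w=r(t)$ with $t$ large in (\ref{eq:four}), add $h(w)$ to both sides, and apply the claim to $y=f,g,p$.
\end{proof}

\begin{lem}\label{lem:deep}
If $h\in\sH$ and $h(p)\le h(e)-t$, then for all $g\in B_t$,
$$\Big|\big(h(g)-h(e)\big)-\big(d(g,p)-|p|\big)\Big|\le c.$$
\end{lem}

\begin{proof}
Consider the numbers $d(g,p)+h(e)$, $|p|+h(g)$ and $|g|+h(p)$. Since $|g|\le t\le |p|$, the first two are at least $h(e)$ and the third is at most $h(e)$. By (\ref{eq:three}), the two largest differ by at most $c$.
\end{proof}

\begin{lem}\label{lem:finite}
For $k\in\sH$ and an integer $D\ge0$, at most $(2D+1)^{|B_{D+2c}|}$ horofunctions $h\in\sH$ satisfy $\|h-k\|_\infty\le D$.
\end{lem}

\begin{proof}
Fix $s\ge 0$ and let $p$ be the point at time $s+D$ on a $k$-gradient ray from $e$. Suppose $\|h-k\|_\infty\le D$ and $g\in B_s$. Then $h(g)\ge k(p)$, so an $h$-gradient ray from $g$ contains a vertex $y$ with $h(y)=k(p)$. We have
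\begin{align*}
d(g,y)+k(p)&=h(g)\le k(g)+D,\\
d(g,p)+k(y)&\le d(g,p)+k(p)+D\le k(g)+c+D,
\end{align*}
the last step by lemma \ref{lem:deep}. So (\ref{eq:three}), applied to $k$, gives $d(y,p)\le D+2c$. Since $h$ is $1$-Lipschitz, it follows that
$$h(g)=\min\{h(z)+d(g,z) ~|~ z\in B(p,D+2c)\}.$$
Thus the restriction of $h$ to $B_s$ is determined by its restriction to $B(p,D+2c)$, for which there are at most $(2D+1)^{|B_{D+2c}|}$ possibilities. This bound does not depend on $s$.
\end{proof}

\subsection{Counting points in a horoball}

\begin{lem}\label{lem:count}
There is a constant $C_1$ such that for all $h\in\sH$ and all integers $s\ge0$ and $u$,
$$\#\{g\in B_s ~|~ h(g)-h(e)\le u\}\le C_1a^{(s+u)/2}.$$
\end{lem}

\begin{proof}
Set $C_1=C_0a^{c+1}$. The set is empty if $u<-s$, and theorem \ref{thm:growth} gives the bound if $u>s$. Otherwise let $t=\lfloor (s-u)/2\rfloor$ and let $r$ be an $h$-gradient ray from $e$. For $g$ in the set, (\ref{eq:three}) gives
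$$d(g,r(t))\le\max\{t+h(g)-h(e),\ |g|-t\}+c\le \frac{s+u}{2}+1+c.$$
Apply theorem \ref{thm:growth} to a ball about $r(t)$.
\end{proof}

Fix an integer $L\ge1$ with $C_0C_1a^{-L/2}\le 1/4$. Taking $s=n$ and $u=n-L$, we see that for every $h\in\sH$ and $n\ge0$,
\begin{equation}\label{eq:most}
h(g)\ge h(e)+n-L+1 \quad\textrm{for at least $3/4$ of the elements $g\in B_n$.}
\end{equation}

\begin{defn}
Let $W=\sH_0\cup\dots\cup\sH_L$ and, for $n\ge 0$, let $V_n=\sH_n\cup\sH_{n+1}$.
\end{defn}

Since $(g^{-1}h)(e)=h(g)$, it follows from (\ref{eq:most}) and the Lipschitz property that
\begin{equation}\label{eq:window}
\textrm{if $h\in V_n$ then $g^{-1}h\in W$ for at least $3/4$ of the elements $g\in B_n$.}
\end{equation}

\section{$R$-invariant measures}\label{sec:measures}

For the rest of the paper, fix $\eta\in M_R(\sH_0)$ and an ergodic action $G\curvearrowright (X,\mu)$.

\begin{lem}\label{lem:extend}
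There is a $G$-invariant measure $\lambda$ on $\sH$ that restricts to $\eta$ on $\sH_0$ and is finite on every level.
\end{lem}

\begin{proof}
Every $h\in\sH_n$ vanishes somewhere in $B_{|n|+L}$. For $n\le 0$, follow a gradient ray. For $n>0$, (\ref{eq:most}) shows that $h$ takes a positive value in this ball, so it vanishes on a geodesic from $e$ to that point. Hence every level is covered by finitely many translates of $\sH_0$.

Partition $\sH$ into Borel sets $Y_g\subset g\sH_0$ ($g\in G$) and set $\lambda(S)=\sum_g\eta(g^{-1}(S\cap Y_g))$. If $S\subset f\sH_0$, then $R$-invariance gives $\eta(g^{-1}(S\cap Y_g))=\eta(f^{-1}(S\cap Y_g))$ for every $g$. So $\lambda(S)=\eta(f^{-1}S)$. All three assertions follow from this formula.
\end{proof}

Let $m=\lambda\times\mu$. It is invariant under the diagonal action of $G$. In particular its restriction $\eta\times\mu$ to $\sH_0\times X$ is $R$-invariant.

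\begin{lem}\label{lem:transport}
There is a constant $C_2$ such that for every $n\ge0$ and every Borel set $Z\subset W\times X$,
$$\int_{V_n\times X}\#\{g\in B_n ~|~ g^{-1}(h,x)\in Z\}\,dm(h,x)\le C_2\,m(Z).$$
\end{lem}

\begin{proof}
By invariance of $m$, the left side equals
$$\int_Z\#\{g\in B_n ~|~ gh\in V_n\}\,dm(h,x).$$
If $h\in W$ and $gh\in V_n$, then $h(g^{-1})-h(e)\le L-n$. By lemma \ref{lem:count}, the integrand is at most $C_2:=C_1a^{L/2}$.
\end{proof}

\begin{cor}\label{cor:levels}
There is a constant $C_3$ such that for all $n\ge0$,
$$C_3^{-1}a^{-n}\le\lambda(\sH_n)\le\lambda(V_n)\le C_3a^{-n}.$$
\end{cor}

\begin{proof}
Gradient rays show that $\sH_0\subset\bigcup_{g\in B_n}g\sH_n$, so $1\le|B_n|\lambda(\sH_n)$. Lemma \ref{lem:transport} with $Z=W\times X$, together with (\ref{eq:window}), gives $\frac34|B_n|\lambda(V_n)\le C_2\lambda(W)$. Now use theorem \ref{thm:growth}.
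\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Set
$$D=L+2c,\qquad Q=(2D+1)^{|B_{D+2c}|}.$$
Both numbers depend only on $(G,A)$.

\begin{defn}
The {\bf thickening} of a Borel set $E\subset\sH\times X$ is
$$E^+=\big\{(k,x)\in\sH\times X ~\big|~ (h,x)\in E \textrm{ for some $h$ with } \|h-k\|_\infty\le D\big\}.$$
\end{defn}

By lemma \ref{lem:finite}, $E^+$ is the projection of a Borel set with finite fibers, and such a projection is Borel [Ke95, theorem 18.10]. If $E$ is $G$-invariant then so is $E^+$. The next two sections establish the following.

\begin{thm}\label{thm:fill}
If $E\subset\sH\times X$ is a $G$-invariant Borel set and $m(E)>0$, then
$$\lim_{N\to\infty}\frac{m\big(E^+\cap(\sH_N\times X)\big)}{\lambda(\sH_N)}=1.$$
\end{thm}

\begin{proof}[Proof of theorem \ref{thm:main}]
Let $S_1,\dots,S_q\subset\sH_0\times X$ be disjoint saturated Borel sets of positive measure. The sets $E_i=GS_i$ are disjoint, $G$-invariant and of positive $m$-measure. By lemma \ref{lem:finite}, no point belongs to more than $Q$ of the thickenings $E_i^+$. So for every $N\ge 0$,
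$$\sum_{i=1}^q\frac{m\big(E_i^+\cap(\sH_N\times X)\big)}{\lambda(\sH_N)}\le Q.$$
By theorem \ref{thm:fill}, the left side tends to $q$. Hence $q\le Q$.

Now choose the $S_i$ with $q$ maximal. Then their union is conull, and no $S_i$ splits into two saturated Borel sets of positive measure. So we may take $t_i=(\eta\times\mu)(S_i)$ and let $\omega_i$ be the normalized restriction of $\eta\times\mu$ to $S_i$.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:finite}]
Distinct ergodic measures $\eta_1,\dots,\eta_q\in M_R(\sH_0)$ are carried by disjoint saturated Borel sets. Apply the bound just proven with $\eta=\frac1q\sum_i\eta_i$ and $X$ a point.
\end{proof}

\section{Thickened invariant sets fill the deep levels}\label{sec:fill}

Let $E$ be as in theorem \ref{thm:fill}. The diagonal action of $G$ on $\sH\times\sH\times X$ preserves the measure $\sigma=\lambda\times\lambda\times\mu$ and the set
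$$P=\big\{(h,k,x) ~\big|~ (h,x)\in E \textrm{ and } (k,x)\notin E^+\big\}.$$
For $n\ge 0$, put $P_n=P\cap(V_n\times V_n\times X)$. Corollary \ref{cor:levels} gives $\sigma(P_n)=O(a^{-2n})$. In \S\ref{sec:key} we improve this as follows.

\begin{lem}[Key Lemma]\label{lem:key}
$\sigma(P_n)=o(a^{-2n})$ as $n\to\infty$.
\end{lem}

We transfer this estimate to pairs in which only $k$ is at a deep level. The mechanism is easy to see in a tree. Suppose $h(e)=0$, $k(e)=-2n$, and the gradient rays of $h$ and $k$ leave $e$ in different directions. After $n$ steps along the ray of $h$, both functions equal $-n$.

\begin{lem}\label{lem:slide}
For each fixed $j\in\Z$,
$$\sigma\big(P\cap(\sH_j\times\sH_N\times X)\big)=o(a^{-N})\quad\textrm{as } N\to\infty.$$
\end{lem}

\begin{proof}
Let $N>|j|$ and $n_0=(N+j-1)/2$, so that $n_0\ge\max\{0,j\}$. Fix $h\in\sH_j$ and an $h$-gradient ray $r$ from $e$. For $k\in\sH_N$, the integer
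$$\phi_k(s)=k(r(s))-h(r(s))$$
is negative at $s=0$ and changes by at most $2$ at each step. The set of $k$ with $\phi_k(s)\le0$ lies in a translate of $\bigcup_{n\ge j+s}\sH_n$. By corollary \ref{cor:levels}, its measure tends to $0$ as $s\to\infty$. So for almost every $k$ the function $\phi_k$ takes a positive value, and just before it first does so we have $\phi_k(s)\in\{-1,0\}$.

For this $s$, put $p=r(s)$ and $n=j+s$. Then $|p|=n-j$, and both $p^{-1}h$ and $p^{-1}k$ belong to $V_n$. Also $-n-1\le k(p)\le -N+|p|$, which gives $n\ge n_0$. By Fubini's theorem and the invariance of $P$, up to a null set
$$P\cap(\sH_j\times\sH_N\times X)\subset\bigcup_{n\ge n_0}\ \bigcup_{p\in B_{n-j}}pP_n.$$
Intersect each $pP_n$ with $\sH\times\sH_N\times X$ and use the invariance of $\sigma$ to get
$$\sigma\big(P\cap(\sH_j\times\sH_N\times X)\big)\le\sum_{n\ge n_0}\int_{P_n}\#\{p\in B_{n-j} ~|~ pk\in\sH_N\}\,d\sigma(h,k,x).$$
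If $k\in V_n$ and $pk\in\sH_N$, then $k(p^{-1})-k(e)\le n+1-N$. By lemma \ref{lem:count}, the integrand is at most $C_1a^{n-n_0}$. By the key lemma, the sum is therefore at most
$$C_1\Big(\sup_{n\ge n_0}a^{2n}\sigma(P_n)\Big)\sum_{n\ge n_0}a^{-n-n_0}=o(a^{-2n_0})=o(a^{-N}).\qedhere$$
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:fill}]
For $x\in X$, define
$$u_j(x)=\lambda\{h\in\sH_j ~|~ (h,x)\in E\},\qquad w_N(x)=\frac{\lambda\{k\in\sH_N ~|~ (k,x)\notin E^+\}}{\lambda(\sH_N)}.$$
We must show that $\int w_N\,d\mu\to0$. By lemma \ref{lem:slide} and corollary \ref{cor:levels}, for every $j$,
$$\int u_jw_N\,d\mu=\frac{\sigma\big(P\cap(\sH_j\times\sH_N\times X)\big)}{\lambda(\sH_N)}\to0.$$
So $w_N\to 0$ in measure on each set $\{u_j>0\}$. The union of these sets consists of the points $x$ with $\lambda\{h\in\sH ~|~ (h,x)\in E\}>0$. It is $G$-invariant and has positive measure, so by ergodicity it is conull. Thus $w_N\to0$ in measure on $X$. Since $0\le w_N\le1$, the integrals tend to $0$.
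\end{proof}

\section{Proof of the key lemma}\label{sec:key}

\begin{proof}[Proof of lemma \ref{lem:key}]
Let $\epsilon>0$, and give $X$ a Polish topology that generates its Borel sets. The sets
$$F_1=(W\times X)\cap E,\qquad F_2=(W\times X)\setminus E^+$$
have finite measure. Choose compact sets $K_i\subset F_i$ such that $Z=(F_1\setminus K_1)\cup(F_2\setminus K_2)$ has $m(Z)<\epsilon$. As $t$ increases, the compact sets
$$\big\{\big((h,x),(k,x')\big)\in K_1\times K_2 ~\big|~ x=x' \textrm{ and } |h-k|\le D \textrm{ on } B_t\big\}$$
decrease, and by the definition of $E^+$ their intersection is empty. Fix $t$ for which this set is empty.

Let $n\ge t+L$ and $(h,k,x)\in P_n$. By (\ref{eq:window}), for at least half of the elements $g\in B_n$ both $h'=g^{-1}h$ and $k'=g^{-1}k$ lie in $W$. Take such a $g$ and put $p=g^{-1}$. Then
$$h'(p)=h(e)\le -n\le h'(e)-t,$$
and likewise $k'(p)\le k'(e)-t$. By lemma \ref{lem:deep}, on $B_t$ both $h'-h'(e)$ and $k'-k'(e)$ are within $c$ of the function $d(\cdot,p)-|p|$. Therefore $|h'-k'|\le L+2c=D$ on $B_t$.

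By invariance of $E$ and $E^+$, we have $g^{-1}(h,x)\in F_1$ and $g^{-1}(k,x)\in F_2$. By the choice of $t$, at least one of these two points lies in $Z$. We have shown that everywhere on $P_n$,
$$\tfrac12|B_n|\le\#\{g\in B_n ~|~ g^{-1}(h,x)\in Z\}+\#\{g\in B_n ~|~ g^{-1}(k,x)\in Z\}.$$
Integrate over $P_n\subset V_n\times V_n\times X$. The first term on the right does not involve $k$ and the second does not involve $h$. So lemma \ref{lem:transport} gives
$$\tfrac12|B_n|\,\sigma(P_n)\le2\lambda(V_n)\,C_2\,\epsilon.$$
By theorem \ref{thm:growth} and corollary \ref{cor:levels}, $\sigma(P_n)\le4C_0C_2C_3\,\epsilon\,a^{-2n}$ for all $n\ge t+L$. The constants do not depend on $\epsilon$, so the lemma follows.
\end{proof}

\section{Conclusion}\label{sec:concl}

Suppose that a vector in a unitary representation of $SL_2(\R)$ is fixed by the upper triangular unipotent subgroup $U$. Its matrix coefficient is $U$-bi-invariant, and so can be read as an invariant function of a pair of horocycles. Continuity controls this function on nearby pairs. Invariance carries that control to pairs that are not close, and this forces the vector to be fixed by the diagonal subgroup.

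In our proof the indicator function of $P$ takes the place of the matrix coefficient, and approximation by compact sets takes the place of continuity. The two translations, by $g$ in \S\ref{sec:key} and by $p$ in \S\ref{sec:fill}, move a nearby pair to a pair whose levels are far apart. In a Cayley graph these moves carry bounded errors. The thickening absorbs them, and its cost is the constant $Q$. Some such cost is unavoidable: as noted in [Bo07], the parity action of a free group on two points already gives $q=2$.

\begin{thebibliography}{GdlH90}

\bibitem[BF17]{BF17} U. Bader and A. Furman, \emph{Some ergodic properties of metrics on hyperbolic groups}, arXiv:1707.02020.

\bibitem[Bo07]{Bo07} L. Bowen, \emph{Invariant measures on the space of horofunctions of a word hyperbolic group}, arXiv:0712.4158.

\bibitem[Bo12]{Bo12} L. Bowen, \emph{The type and stable type of the boundary of a Gromov hyperbolic group}, arXiv:1209.2181.

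\bibitem[BN13]{BN13} L. Bowen and A. Nevo, \emph{von-Neumann and Birkhoff ergodic theorems for negatively curved groups}, arXiv:1303.4109.

\bibitem[Co93]{Co93} M. Coornaert, \emph{Mesures de Patterson--Sullivan sur le bord d'un espace hyperbolique au sens de Gromov}, Pacific J. Math. 159 (1993), 241--270.

\bibitem[CP01]{CP01} M. Coornaert and A. Papadopoulos, \emph{Horofunctions and symbolic dynamics on Gromov hyperbolic groups}, Glasgow Math. J. 43 (2001), 425--456.

\bibitem[GdlH90]{GdlH90} \'E. Ghys and P. de la Harpe (eds.), \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}, Progress in Mathematics 83, Birkh\"auser, 1990.

\bibitem[Ka03]{Ka03} V. A. Kaimanovich, \emph{Double ergodicity of the Poisson boundary and applications to bounded cohomology}, Geom. Funct. Anal. 13 (2003), 852--861.

\bibitem[Ke95]{Ke95} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.

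\bibitem[Zi84]{Zi84} R. J. Zimmer, \emph{Ergodic Theory and Semisimple Groups}, Monographs in Mathematics 81, Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
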